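\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{Smith's conjecture on longest cycles\\ for graphs of at most quadratic circumference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em circumference} $c(G)$ of a graph $G$ is the length of a longest cycle in $G$. Smith's conjecture asserts that any two longest cycles in a $k$-connected graph have at least $k$ common vertices. We prove it for all $k$-connected graphs with $c(G)\leq k\,\delta(G)/700$. In particular, it holds for $n$-vertex graphs with $k\geq 27\sqrt n$; the previous range was $k\geq (n+30)/9$. Hippchen's conjecture on longest paths follows in the same range.
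\end{abstract}

\section{Introduction and results}

All graphs in this paper are finite and simple. We write $\delta(G)$ for the minimum degree of a graph $G$ and $c(G)$ for its {\em circumference}, the length of a longest cycle. For a path or a cycle $P$, $|P|$ is the number of vertices of $P$. For a subgraph or a vertex set $A$, the graph $G-A$ is obtained by deleting the vertices of $A$.

By Menger's Theorem, two longest cycles in a $2$-connected graph have at least two common vertices. The following generalization was recorded by Gr\"otschel~\cite{Gr} in 1984. It is one of the unsolved problems listed in the book of Bondy and Murty~\cite{BM}.

\begin{conj}[Smith]\label{smith}
Let $k\geq 2$. Any two longest cycles in a $k$-connected graph have at least $k$ common vertices.
\end{conj}

Hippchen~\cite{Hi} made the same conjecture for longest paths.

Conjecture~\ref{smith} is known for $k\leq 8$ by the work of Gr\"otschel~\cite{Gr} and of Stewart and Thompson~\cite{ST}. For general $k$, lower bounds of order $k^{3/5}$, $k^{5/8}$, $k^{2/3}$ and $k^{8/11}$ on the number of common vertices were proved by Chen, Faudree and Gould~\cite{CFG}; Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}; Ma and Zhao~\cite{MZ}; and D.~Chen~\cite{Ch}. A linear bound was found recently.

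\begin{thm}[Ma, Ning and Zhao~\cite{MNZ2}]\label{linear}
Let $k\geq 2$. Any two longest cycles in a $k$-connected graph have at least $k/600$ common vertices.
\end{thm}

The exact bound has been verified when the order $n$ of the graph is a small multiple of $k$. Guti\'errez and Valqui~\cite{GV} did this for $n\leq 7k-16$, and Guti\'errez extended their range.

\begin{thm}[Guti\'errez~\cite{Gu}]\label{dense}
Let $k\geq 2$. Any two longest cycles in an $n$-vertex $k$-connected graph have at least $\min\{k,10k-n-30\}$ common vertices. In particular, Conjecture~\ref{smith} holds if $n\leq 9k-30$.
\end{thm}

Our main result replaces this linear range by a quadratic one. It restricts only the circumference, so the graph may have any number of vertices.

\begin{thm}\label{main}
Let $k\geq 2$, and let $G$ be a $k$-connected graph with minimum degree $\delta$ and $c(G)\leq k\delta/700$. Let $X$ and $Y$ be longest cycles in $G$, and let $M=V(X)\cap V(Y)$. Then $|M|\geq\delta$ or $G-M$ is disconnected. In particular, $|M|\geq k$.
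\end{thm}

\begin{cor}\label{order}
Let $G$ be an $n$-vertex $k$-connected graph with $n\leq k\,\delta(G)/700$; for example, let $k\geq 27\sqrt n$. Then any two longest cycles in $G$ have at least $k$ common vertices, and so do any two longest paths.
\end{cor}

The bound $k$ in Theorem~\ref{main} is sharp. Corollary~\ref{order} extends the range of Theorem~\ref{dense} for all $k\geq 6300$. We do not settle Conjecture~\ref{smith} for graphs of larger circumference.

Our approach resembles the proof of Kostochka, Luo and McCourt~\cite{KLM} on hamiltonian-connected hypergraphs, which builds on an idea of Dirac~\cite{Di}. They choose a longest Berge path together with a longest path outside of it, count how far apart the attachments of the second path must be, and exchange edges of the first path for unused edges. For us, the role of the edges is played by the segments into which $M$ cuts $X$ and $Y$. The segments of one cycle are the unused edges for the other.

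The first step, a bound on the paths outside of a longest cycle, is not new in spirit. Such bounds were proved by Fan~\cite{Fa}, Nikoghosyan~\cite{Ni}, and Ma, Ning and Zhao~\cite{MNZ1,MNZ2}, and they were applied to Conjecture~\ref{smith} in~\cite{Gu,MNZ2}. In our setting this step gives only $|M|\geq (1-1/348)\delta$. The new part is the removal of the error term. We show that most segments have the same length and have ends adjacent to almost all of $M$, so that they can be exchanged at no cost.

In Section~2 we give sharpness examples and a construction that concerns large circumference. Section~3 contains lemmas on paths outside of a longest cycle. In Section~4 we set up the proof of Theorem~\ref{main}. In Section~5 we find one long path whose ends are adjacent to most of $M$, and in Section~6 we use it to finish the proof. The last section has some remarks.

\section{Examples}

\subsection{Examples for Theorem~\ref{main}}

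For $k\geq2$ and $t\geq 1$, let $G(k,t)$ be obtained from $2k$ disjoint copies of $K_t$ by adding a set $M$ of $k$ vertices adjacent to all other vertices. This graph is $k$-connected and has minimum degree $k+t-1$. A cycle visits at most $k$ of the copies, so the circumference is $k(t+1)$. Two longest cycles that use different copies meet exactly in $M$.

If $t+1\leq k/700$, then $G(k,t)$ satisfies the conditions of Theorem~\ref{main}. Hence the bound $k$ cannot be raised. For $t\geq2$ we have $|M|<\delta$, so the second alternative of the theorem does occur.

\subsection{A construction with large circumference}

The intersection of two longest cycles need not be a cut. For instance, take two $9$-cycles in the Petersen graph that miss adjacent vertices. These cycles have common edges. The next proposition shows that an example without edges inside the intersection would disprove Conjecture~\ref{smith}. We do not know such an example. The proposition is not used in later sections.

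\begin{prop}\label{boost}
Let $X$ and $Y$ be longest cycles in a graph $G_0$, let $M=V(X)\cap V(Y)$, and let $m=|M|\geq2$. Suppose that no edge of $X$ or $Y$ has both ends in $M$ and that $G_0-M$ is connected. Then some $(m+1)$-connected graph has two longest cycles with exactly $m$ common vertices.
\end{prop}

\begin{proof}
Let $w=|V(G_0)|$ and $b=(m+1)(w+1)$. For each edge $uv$ of $G_0$ with $u\in M$ and $v\notin M$, take a new $b$-vertex graph $B_{uv}$. It consists of $m+1$ disjoint copies of $K_w$ and a set $I_{uv}$ of $m+1$ vertices adjacent to all other vertices of $B_{uv}$. Form $G$ from $G_0-M$, the independent set $M$ and all the graphs $B_{uv}$ by adding the following edges:
all edges from $M$ to $G_0-M$, all edges from $M\cup\{v\}$ to $I_{uv}$, and all edges from $u$ to $B_{uv}$.

The graph $G-M$ is connected. If we delete any other set of at most $m$ vertices, then a vertex of $M$ and a vertex of each $I_{uv}$ survive, and the remaining graph is connected. So $G$ is $(m+1)$-connected.

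In $X$ and in $Y$, replace each edge $uv$ with $u\in M$ by a $u,v$-path through all of $B_{uv}$. We obtain two cycles of length $|X|+2mb$. They meet exactly in $M$, since $X$ and $Y$ have no common edge.

It remains to show that no cycle $C$ in $G$ is longer. This is clear if $C$ lies in some $B_{uv}+v$. Otherwise, each $B_{uv}$ that meets $C$ sends an edge of $C$ to $M$, so at most $2m$ of these graphs meet $C$. If fewer than $2m$ do, then $|C|\leq (2m-1)b+w<2mb$. Suppose exactly $2m$ do. Then each of them sends exactly one edge of $C$ to $M$ and, by parity, exactly one to its vertex $v$. So it meets $C$ in a single path.

If for some $B_{uv}$ the edge to $M$ does not end at $u$, then this path has both ends in $I_{uv}$ and misses a copy of $K_w$. In this case $|C|\leq w+2mb-w=2mb$. Otherwise, replacing each passage through $B_{uv}$ by the edge $uv$ turns $C$ into a cycle of $G_0$, and so $|C|\leq|X|+2mb$.
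\end{proof}

\section{Lemmas on paths outside of a longest cycle}

\begin{definition}
Let $P=v_1\ldots v_t$ be a path in a graph $F$. A {\bf comb} on $P$ in $F$ is a family of pairwise disjoint paths $R_1,\ldots,R_t$ in $F$ such that $R_i$ starts at $v_i$. The other end $u_i$ of $R_i$ is its {\bf tip}. We allow $u_i=v_i$.
\end{definition}

Note that $R_i$ meets $P$ only in $v_i$. The first lemma is a spacing count of the kind used in~\cite[Section~3]{KLM} and in~\cite{MNZ1,Ni}.

\begin{lemma}\label{spacing}
Let $C$ be a longest cycle in a graph $G$, and let $u_1,\ldots,u_t$ be the tips of a comb in $G-C$ on a path $v_1\ldots v_t$. Let $A_i=N(u_i)\cap V(C)$ for $1\leq i\leq t$, and let $A_0=A_{t+1}=\emptyset$. If $|A_1|\geq2$, then
\[
|C|\geq\sum_{i=0}^{t}|A_i\cup A_{i+1}|.
\]
\end{lemma}

\begin{proof}
Let $A=A_1\cup\ldots\cup A_t$. For $x\in A$, let $\alpha(x)$ and $\beta(x)$ be the smallest and the largest $i$ with $x\in A_i$. Set $\omega(x)=\beta(x)-\alpha(x)+2$. Then $x$ belongs to at most $\omega(x)$ of the sets $A_i\cup A_{i+1}$.

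If $x\in A_i$ and $y\in A_j$ are distinct, then some $x,y$-path of length at least $|i-j|+2$ has all internal vertices in $G-C$. Since $C$ is longest, both $x,y$-paths along $C$ are at least this long. So their lengths are at least
\[
\max\{\beta(x)-\alpha(y),\ \beta(y)-\alpha(x)\}+2\geq\frac{\omega(x)+\omega(y)}{2}.
\]
Summing over the $|A|$ paths into which $A$ divides $C$, we get $|C|\geq\sum_{x\in A}\omega(x)$.
\end{proof}

\begin{lemma}\label{teeth}
Let $P$ be a $t$-vertex path in a graph $F$. If $F$ has no subgraph of minimum degree at least $r$, then there is a comb on $P$ in $F$ whose tips have degree at most $t+r-2$ in $F$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of degree at most $t+r-2$. If $F$ has $t$ disjoint paths from $V(P)$ to $U$, then they form the desired comb. Otherwise, by Menger's Theorem, a set $Z$ of at most $t-1$ vertices meets all paths from $V(P)$ to $U$. Some component of $F-Z$ contains a vertex of $P$. It has no vertex of $U$, so its minimum degree is at least $(t+r-1)-(t-1)=r$, a contradiction.
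\end{proof}

Recall that a graph of minimum degree at least $r\geq 1$ has a path with $r+1$ vertices, and for $r\geq2$ it has a cycle of length at least $r+1$. The next lemma is a weak form of the bounds in~\cite{MNZ2,Ni}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{short}
Let $G$ satisfy the conditions of Theorem~\ref{main}, and let $C$ be a longest cycle in $G$. Suppose that a longest path in $G-C$ has $p\geq1$ vertices.

(i) Every path in $G-C$ has a comb in $G-C$ in which each tip has at least $\delta-2p+2$ neighbors on $C$.

(ii) $\delta>696p$ and $|C|\geq(p+1)(\delta-2p+2)$.
\end{lemma}

\begin{proof}
The graph $G-C$ has no subgraph of minimum degree at least $p$. So (i) follows from Lemma~\ref{teeth} with $r=p$ and $t\leq p$.

Since $\delta+1\leq|C|\leq k\delta/700$, we have $\delta\geq k>700$. Suppose $G-C$ has a cycle $D$ with $|D|\geq\delta/2$. By Menger's Theorem, there are $\min\{k,|D|\}\geq k/2$ disjoint paths from $D$ to $C$. Any two of their ends on $C$ are connected, through the longer part of $D$, by a path of length more than $\delta/4$ that is internally disjoint from $C$. So these ends are at distance more than $\delta/4$ along $C$. This gives $|C|>k\delta/8$, a contradiction.

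Thus $G-C$ has no subgraph of minimum degree at least $\lceil\delta/2\rceil$. Suppose it has a path with $t=\lfloor\delta/4\rfloor$ vertices. By Lemma~\ref{teeth}, this path has a comb whose tips have degree less than $3\delta/4$ in $G-C$. Each tip has more than $\delta/4$ neighbors on $C$. So Lemma~\ref{spacing} gives $|C|>(t+1)\delta/4>\delta^2/16$, a contradiction. Hence $p<\delta/4$.

Now (i) and Lemma~\ref{spacing} yield $|C|\geq(p+1)(\delta-2p+2)$. In particular, $p(\delta-2p)<\delta^2/700$. As $\delta-2p>\delta/2$, we get $p<\delta/350$. Then $\delta-2p>174\delta/175$, and so $p<\delta/696$.
\end{proof}

\section{Setup for Theorem~\ref{main}}

From now on, $G$, $X$, $Y$ and $M$ are as in Theorem~\ref{main}. Let $c=c(G)$ and $m=|M|$. We assume that $m<\delta$ and that $G-M$ is connected, and we look for a cycle longer than $c$. The proof has three steps.

In Step~1 we find a long path in $G-X$ whose ends are adjacent to most of $M$. In Step~2 we use it to show that for most components of $X-M$ and $Y-M$, the ends cannot reach any other such component. In Step~3 we show that most of these components are interchangeable, and we merge two of them.

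Let $p$ be the largest number of vertices in a path contained in $G-X$ or in $G-Y$. Since $m<\delta<c$, we have $p\geq1$. Set $d=\delta-2p+2$. By Lemma~\ref{short}(ii), $\delta>696p$ and $c\geq(p+1)d$. In particular $c>p$, so $M\neq\emptyset$.

We call the vertices of $M$ {\em hubs}. They divide each of $X$ and $Y$ into $m$ {\em arcs}. The internal vertices of an arc form a path, possibly empty, which we call a {\em segment}. The ends of the arc are the {\em hubs of} this segment. Every segment of one cycle is disjoint from the other cycle, so it has at most $p$ vertices. Hence $(p+1)d\leq c\leq(p+1)m$. Together with $m\leq\delta-1$, this gives
\begin{equation}\label{basic}
0\leq m-d\leq 2p-3,\qquad p\geq2,\qquad m>694p.
\end{equation}
Moreover, summing over the $m$ segments $T$ of either cycle, we have
\begin{equation}\label{deficit}
\sum_T\,(p-|T|)=(p+1)m-c\leq(p+1)(m-d)<2p^2.
\end{equation}

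Let $O=V(G)-V(X)-V(Y)$. Two vertices in different segments are {\em joined} if $G$ has a path between them, possibly an edge, with all internal vertices in $O$. A vertex or a segment is joined to a segment if this holds for some of their vertices.

A segment $T$ is {\em long} if $|T|\geq0.9p$. By~\eqref{deficit}, fewer than $20p$ segments of each cycle are not long. Set $h=\lfloor p/6\rfloor$. A long segment has at least $2h+2$ vertices. We call its first $h+2$ vertices and its last $h+2$ vertices {\em outer}.

\begin{definition}
A segment is {\bf private} if it is long and none of its outer vertices is joined to another segment of the same cycle. It is {\bf clean} if it is private and neither of its ends is joined to a segment of the other cycle.
\end{definition}

Thus an end of a clean segment is not joined to any other segment.

\subsection{Claims on segments}

The roles of $X$ and $Y$ are symmetric, so each claim below also holds with $X$ and $Y$ interchanged. Fix an orientation of each cycle. The first two claims are standard exchanges.

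\begin{claim}\label{share}
If a segment $S$ of $X$ and a segment $T$ of $Y$ have a common hub, then they are not joined.
\end{claim}

\begin{proof}
Let $v$ be the common hub, and let a path $R$ join $x\in V(S)$ to $y\in V(T)$. Let $X_1$ be the $v,x$-path along the arc of $S$, and let $Y_1$ be the $v,y$-path along the arc of $T$. Replace $X_1$ in $X$ by $Y_1\cup R$, and replace $Y_1$ in $Y$ by $X_1\cup R$. We get two cycles of total length more than $2c$, a contradiction.
\end{proof}

\begin{claim}\label{succ}
Let $u$ and $v$ be distinct vertices of $Y$ with neighbors in the same component $H$ of $G-Y$. Let $u^+$ and $v^+$ be their successors on $Y$. Then no component of $G-Y$ contains both a neighbor of $u^+$ and a neighbor of $v^+$. The same holds for predecessors.
\end{claim}

\begin{proof}
Neither $u^+$ nor $v^+$ has a neighbor in $H$, since otherwise we could replace an edge of $Y$ by a path through $H$. Suppose both have neighbors in another component $H'$. Go from $u$ through $H$ to $v$, backward along $Y$ to $u^+$, through $H'$ to $v^+$, and forward along $Y$ to $u$. This cycle is longer than $Y$.
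\end{proof}

\begin{claim}\label{private}
Fewer than $40p$ segments of $Y$ are not private.
\end{claim}

\begin{proof}
Let $T$ and $T'$ be distinct long segments of $Y$. Let $v$ be an outer vertex of $T$, and let $v'\in V(T')$. We first show that
\begin{equation}\label{nopath}
\mbox{\em $G-X$ has no $v,v'$-path whose internal vertices avoid $T$ and $T'$.}
\end{equation}
Suppose it has one. Extend it by the longer part of $T$ starting at $v$ and by the longer part of $T'$ starting at $v'$. The resulting path in $G-X$ has at least
\[
\max\left\{\frac{|T|+1}{2},\ |T|-h-1\right\}+\frac{|T'|+1}{2}
\]
vertices. If $p\leq9$, then $|T|=|T'|=p$, and this number is at least $p+1$. If $p\geq10$, then it is at least $0.9p-p/6-1+0.45p+0.5>p$. Both cases contradict the definition of $p$, and so~\eqref{nopath} holds.

By~\eqref{nopath}, if a long segment of $Y$ is not private, then one of its outer vertices is joined to a segment of $Y$ that is not long. Again by~\eqref{nopath}, two long segments cannot be joined in this way to the same segment. So fewer than $20p$ long segments are not private, and the claim follows.
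\end{proof}

\section{Finding a path whose ends are adjacent to most hubs}

By Lemma~\ref{short}(i), the tips of a suitable comb on a segment of $Y$ have many neighbors on $X$. In this section we show that for some tips, most of these neighbors are hubs.

\begin{lemma}\label{spare}
There are a segment $T_0$ of $Y$ and a path $W$ such that $W$ meets $T_0$, $V(W)\subseteq V(T_0)\cup O$, $|W|>0.66p$, and each end of $W$ is adjacent to all but fewer than $27p$ hubs.
\end{lemma}

\begin{proof}
Let $T_0=v_1\ldots v_t$ be a longest private segment of $Y$. By Claim~\ref{private}, more than $m-40p$ segments of $Y$ have at most $t$ vertices. So~\eqref{deficit} gives $(p-t)(m-40p)<2p^2$. Since $m>694p$, it follows that
\begin{equation}\label{t0}
p-t<\frac{p}{327}\qquad\mbox{and}\qquad (p-t)m<\frac{694}{654}\cdot2p^2<2.13p^2.
\end{equation}

By Lemma~\ref{short}(i), there is a comb $R_1,\ldots,R_t$ on $T_0$ in $G-X$ with tips $u_1,\ldots,u_t$ such that each set $A_i=N(u_i)\cap V(X)$ has size at least $d$. Let $A_0=A_{t+1}=\emptyset$. If $v_i$ is outer, then all vertices of $R_i$ other than $v_i$ are in $O$, because $T_0$ is private.

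Let $1\leq i\leq h+1$. Then $v_i$ and $v_{i+1}$ are both outer. If some $x\in A_i\cap A_{i+1}$ were not a hub, then $x\notin V(Y)$. We could then replace the edge $v_iv_{i+1}$ of $Y$ by the longer path through $R_i$, $x$ and $R_{i+1}$. Hence $A_i\cap A_{i+1}\subseteq M$, and so
\[
|A_i\cup A_{i+1}|\geq d+|A_i-M|.
\]
For every other $0\leq i\leq t$ we have $|A_i\cup A_{i+1}|\geq d$. By Lemma~\ref{spacing} and~\eqref{basic}--\eqref{t0},
\[
\sum_{i=1}^{h+1}|A_i-M|\leq c-(t+1)d\leq(p+1)(m-d)+(p-t)m<4.13p^2.
\]
As $h+1>p/6$, there is $i\leq h+1$ with $|A_i-M|<25p$. The number of hubs not adjacent to $u_i$ is then less than $m-d+25p<27p$. By symmetry, the same bound holds for some $u_j$ with $j\geq t-h$.

Since $t\geq2h+2$, we have $i<j$. Let $W$ consist of $R_i$, the path $v_i\ldots v_j$, and $R_j$. By~\eqref{t0},
\[
|W|\geq t-2h>p-\frac{p}{327}-\frac p3>0.66p.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

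\subsection{Finding many clean segments}

\begin{lemma}\label{clean}
In each of $X$ and $Y$, fewer than $311p$ segments are not clean.
\end{lemma}

\begin{proof}
By symmetry, it is enough to consider $Y$. Let $T_0$ and $W$ be given by Lemma~\ref{spare}, and let $w_1$ and $w_2$ be the ends of $W$. For $i=1,2$, let $U_i$ be the set of hubs not adjacent to $w_i$. By Lemma~\ref{spare} with $X$ and $Y$ interchanged, some component $H$ of $G-Y$ has a neighbor of all but fewer than $27p$ hubs. Let $U_3$ be the set of hubs with no neighbor in $H$. Each of $U_1$, $U_2$ and $U_3$ has fewer than $27p$ vertices.

Call a segment of $X$ {\em exposed} if one of its hubs is in $U_1$. Fewer than $54p$ segments are exposed. We discard a segment $T$ of $Y$ if
\begin{enumerate}
\item[(a)] $T$ is not private or $T=T_0$, or
\item[(b)] a hub of $T$ is connected by an arc of $X$ to a hub in $U_2$, or
\item[(c)] a hub of $T$ is in $U_3$, or
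\item[(d)] (c) does not hold and an end of $T$ is joined to an exposed segment.
\end{enumerate}
By Claim~\ref{private}, fewer than $40p+1$ segments satisfy (a). Fewer than $108p$ satisfy (b), and fewer than $54p$ satisfy (c).

To count (d), note that a vertex of $Y$ joined to a segment $S$ of $X$ has a neighbor in the component of $G-Y$ containing $S$. If (c) fails for $T$, then the first vertex of $T$ is the successor of a hub with a neighbor in $H$. So by Claim~\ref{succ}, each exposed segment is joined to the first vertex of at most one such $T$. The same holds for last vertices. Thus fewer than $108p$ segments satisfy (d). In total, we discard fewer than $311p$ segments.

Let $T$ be a segment of $Y$ that is not discarded, and suppose it is not clean. Then an end $a$ of $T$ is joined by a path $R$ to a vertex $x$ of a segment $S$ of $X$, and $S$ is not exposed. Let $v$ be the hub adjacent on $Y$ to the other end of $T$. Let $E$ be the $x,v$-path that follows $R$ from $x$ to $a$, passes through $T$, and ends at $v$. Its internal vertices are in $G-X$, and there are at least $0.9p$ of them.

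The path $E$ is disjoint from $W$. Indeed, $T\neq T_0$, and if $R$ met $W$ in a vertex of $O$, then $a$ would be joined to $T_0$. This is impossible, since $T$ is private.

Choose a direction on $X$ in which at most $(p-1)/2$ vertices of $S$ come after $x$. Let $x'$ be the first hub after $x$, and let $v'$ be the first hub after $v$, in this direction. By Claim~\ref{share}, $v$ is not a hub of $S$. So $x,x',v,v'$ are distinct and appear on $X$ in this order. Since $S$ is not exposed, $x'$ is adjacent to $w_1$. Since (b) fails for $T$, $v'$ is adjacent to $w_2$.

Now go from $x'$ forward along $X$ to $v$, along $E$ to $x$, backward along $X$ to $v'$, and through $W$ to $x'$. This cycle misses only the vertices of $X$ strictly between $x$ and $x'$ and those strictly between $v$ and $v'$. Its length is therefore at least
\[
c-\frac{p-1}{2}-p+0.9p+0.66p>c,
\]
a contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{main}}

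Call a path in $G-M$ {\em flexible} if each of its ends is adjacent to all but fewer than $p$ hubs. A path {\em fits} an arc if one of its ends is adjacent to the first hub of the arc and the other end is adjacent to the second hub. A flexible path fits all but fewer than $2p$ arcs of each cycle.

For a clean segment $T$, fix a maximal path $T^+$ that contains $T$ as a subpath and has all its other vertices in $O$. It is disjoint from one of $X$ and $Y$, so $|T^+|\leq p$.

\begin{claim}\label{flex}
For every clean segment $T$, the path $T^+$ is flexible.
\end{claim}

\begin{proof}
Let $w$ be an end of $T^+$. By maximality, $w$ has no neighbor in $O-V(T^+)$. It has no neighbor in a segment other than $T$, since otherwise an end of $T$ would be joined to that segment. So $w$ has at least $\delta-p+1$ neighbors in $M$. As $m<\delta$, the claim follows.
\end{proof}

Let $\ell$ be the maximum of $|T^+|$ over the clean segments $T$ of both cycles. Call a segment {\em perfect} if it is clean and has exactly $\ell$ vertices. A perfect segment $T$ satisfies $T=T^+$, so it is flexible.

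\begin{claim}\label{perfect}
In each of $X$ and $Y$, fewer than $313p$ segments are not perfect.
\end{claim}

\begin{proof}
By symmetry, we may assume that $|T^+|=\ell$ for a clean segment $T$ of $Y$. The path $T^+$ is disjoint from $X$, and $X$ is a longest cycle. So if $T^+$ fits the arc of a segment $S$ of $X$, then $|S|\geq\ell$. If $S$ is also clean, then $\ell\leq|S|\leq|S^+|\leq\ell$, and $S$ is perfect. By Lemma~\ref{clean} and Claim~\ref{flex}, fewer than $311p+2p$ segments of $X$ are not perfect.

In particular, $X$ has a perfect segment. Using it in place of $T^+$, we get the same bound for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose three perfect segments in each cycle and call them {\em reserves}. Call a segment {\em free} if it is perfect, it is not a reserve, and all three reserves of the other cycle fit its arc. By Claim~\ref{perfect} and~\eqref{basic}, the number of segments in each cycle that are not free is less than
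\[
313p+3+6p\leq321p<m/2.
\]
So more than half of the $2m$ segments are free.

Since $G-M$ is connected, every free segment is joined to some other segment. Hence either two free segments $T$ and $T'$ are joined to each other, or two free segments $T$ and $T'$ are joined to the same segment $S^*$ that is not free. In the first case, let $S^*$ be empty and let $Z=X$. In the second case, let $Z\in\{X,Y\}$ be the cycle that does not contain $S^*$.

In both cases there is a path from $T$ to $T'$ with all internal vertices in $O\cup V(S^*)$. Extend it by the longer part of $T$ and by the longer part of $T'$. Each of these parts has at least $(\ell+1)/2$ vertices, so we obtain a path $Q$ with $|Q|\geq\ell+1$. The ends of $Q$ are ends of $T$ and $T'$, and thus $Q$ is flexible.

The cycle other than $Z$ has at least two reserves different from $S^*$. Replace each of $T$ and $T'$ that lies on $Z$ by one of these reserves, using each reserve at most once. This is possible because $T$ and $T'$ are free. All these segments have $\ell$ vertices, so we obtain a cycle $Z'$ of length $c$. It is disjoint from $Q$ and passes through the hubs in the same order as $Z$.

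More than $m-313p>2p$ arcs of $Z'$ have exactly $\ell$ internal vertices, so $Q$ fits one of them. Replacing the internal vertices of this arc by $Q$, we get a cycle of length at least $c+1$, a contradiction.

Therefore $m\geq\delta$ or $G-M$ is disconnected. Since $G$ is $k$-connected, either outcome gives $m\geq k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{order}]
Let $\delta=\delta(G)$. Since $\delta<n\leq k\delta/700$, we have $k>700$. The statement on cycles follows from Theorem~\ref{main}, as $c(G)\leq n$.

For paths, let $G'$ be obtained from $G$ by adding a vertex $z$ adjacent to all others. Then $G'$ is $(k+1)$-connected, has minimum degree $\delta+1$, and has $n+1\leq(k+1)(\delta+1)/700$ vertices. Every longest path of $G$ together with $z$ forms a longest cycle of $G'$. By Theorem~\ref{main}, two such cycles have at least $k+1$ common vertices, one of which is $z$.
\end{proof}

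\section{Concluding remarks}

1. We did not optimize the constant $700$. Our argument needs the paths outside of a longest cycle to be much shorter than $\delta$, since this is what forces the ends of segments to have many neighbors in $M$. So it does not apply to $G(k,t)$ with $t\geq k$. It would be interesting to prove Conjecture~\ref{smith} for $c(G)\leq Ck^2$, where $C$ is an arbitrary constant and $k$ is large.

\medskip
2. In the graphs of Proposition~\ref{boost}, attaching a segment to the wrong hub loses many vertices, so segments can no longer be exchanged at no cost. By that proposition, a proof of Conjecture~\ref{smith} in full must also prove the following statement, in which there is no connectivity condition. {\em If two longest cycles of a graph $G$ meet in a set $M$ with $|M|\geq2$, and no edge of either cycle has both ends in $M$, then $G-M$ is disconnected.} This statement may be a good place to look for a counterexample.

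\medskip
3. Zhan~\cite{Zh} recently conjectured that a longest path and a longest cycle in a $k$-connected graph have at least $k$ common vertices. This does not follow formally from Theorem~\ref{main}, but the exchanges used here may be useful for it.

\end{document}
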